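\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\po}{\mathsf{PO}}
\newcommand{\wpo}{\mathsf{WPO}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lex}{\operatorname{lex}}
\newcommand{\tw}{\mathcal{T}W}

\title{Strongly normal dilators and $\Pi^1_1$-induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund and Manca have shown that the uniform Kruskal theorem for strongly normal $\wpo$-dilators is equivalent to $\Pi^1_1$-induction along~$\mathbb N$, over $\aca$. Their derivation of induction passes through normal dilators on linear orders, Bachmann-Howard fixed points and a translation from linear to partial orders. We give a short proof that needs none of these. It turns the premise of an induction into one explicit dilator of finite sequences, and reads off the conclusion from a Kruskal fixed point. We also shorten the proof of their theorem that relates strong normality to normal functions on the ordinals.
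\end{abstract}

\keywords{Dilator, Uniform Kruskal theorem, Reverse mathematics, Well partial order, Normal function, Maximal order type}
\subjclass[2020]{03B30, 03F15, 03F35, 06A06}

\maketitle

\section{Introduction}

The subject of this paper is a theorem of reverse mathematics that characterizes an induction principle in terms of well partial orders. Our aim is to prove it by a direct and elementary argument.

A sequence $x_0,x_1,\ldots$ in a partial order is bad if $x_i\not\leq x_j$ holds for all $i<j$. A well partial order is a partial order without infinite bad sequences. Many constructions preserve well partial orders, and the sufficiently uniform ones are captured by the $\wpo$-dilators of A.~Freund, M.~Rathjen and A.~Weiermann~\cite{frw}, which adapt the dilators of J.-Y.~Girard~\cite{girard-pi2}. A normal $\wpo$-dilator~$W$ has an initial fixed point~$\tw$, which is related to $W$ as finite trees are related to finite sequences. The uniform Kruskal theorem asserts that $\tw$ is a well partial order. It is equivalent to $\Pi^1_1$-comprehension, by~\cite{frw} in the presence of the chain antichain principle and by work of P.~Uftring~\cite{uftring} over $\rca$ alone.

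Freund and D.~Manca~\cite{fm} have isolated the smaller class of strongly normal dilators and proved two main results about it. The first relates strong normality to the normality of the function that sends an ordinal $\alpha$ to the maximal order type of~$W(\alpha)$. The second, which is our principal concern, says that the uniform Kruskal theorem for strongly normal $\wpo$-dilators is equivalent to $\Pi^1_1$-induction along~$\mathbb N$, over $\aca$ (see~\cite[Theorem~3.9]{fm}).

The difficult part of this equivalence is the derivation of induction. In~\cite{fm}, which contains the only proof that we know of, it takes four steps. A theorem of Freund~\cite{freund-single} reduces induction to the existence of well founded fixed points for normal dilators~$D$ on linear orders. The Bachmann-Howard order~$\vartheta D$ from~\cite{freund-computable} is shown to be a fixed point. The main technical results of~\cite{frw} provide a $\wpo$-dilator $W_D$ and a way to compare $\vartheta D$ with Kruskal fixed points. Finally, $W_D$ is made strongly normal, and the comparison is shown to survive this change.

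In Section~\ref{sect:kruskal} we replace the four steps, together with the results on which they rest, by a single construction. Consider trees $T_0,T_1,\ldots$ such that $T_{n+1}$ is well founded whenever $T_n$ is. An element of our order $W(X)$ is a finite attempt to build both a branch of $T_{n+1}$ and a map $T_n\to X$ that sends branches to bad sequences. If $X$ is a well partial order, no infinite attempt can succeed, and K\H{o}nig's lemma shows that $W(X)$ is a well partial order. If $X$ is a fixed point of~$W$, the attempts are themselves elements of~$X$, so that a map $T_n\to X$ of the indicated kind yields such a map on~$T_{n+1}$. From the literature we use four textbook theorems of $\aca$, as well as the coding of dilators and the construction of~$\tw$, which are needed to state the result.

Several ideas are borrowed. The simultaneous search for a branch in one tree and a bound on another goes back to D.~Normann's proof that the notion of dilator is $\Pi^1_2$-complete~\cite[Annex~8.E]{girard-book}. It has been applied to induction principles in~\cite{freund-rathjen,freund-single}. The closest precursor of our argument is~\cite[Section~3]{freund-single}, where a bound on $T_n$ is converted into a bound on $T_{n+1}$ inside a linear fixed point. The clause that makes our dilator strongly normal comes from~\cite[Definition~3.6]{fm}, and Higman's order is also an ingredient of~$W_D$. What we add is a way to run Normann's search on partial orders themselves. It depends on two observations: the search needs only conditions of the form $x\not\leq y$, which are stable under quasi embeddings, and it needs no linear order on the attempts.

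Section~\ref{sect:normality} supplies the definitions. It also contains a condensed proof of the first main result of~\cite{fm}, on which Section~\ref{sect:kruskal} does not depend.

\section{Strongly normal dilators}\label{sect:normality}

We first fix the notions from~\cite{frw,fm} and then turn to maximal order types.

A map $f:X\to Y$ of partial orders is a quasi embedding if $f(x)\leq f(x')$ implies $x\leq x'$, and an embedding if the converse holds too. Quasi embeddings are injective. They are the morphisms of the category $\po$ of partial orders. For $x\in X$ we put $L(x)=\{y\in X\,|\,x\not\leq y\}$. Finite subsets $a,b\subseteq X$ are compared by
\begin{align*}
a\preccurlyeq b\quad&:\Leftrightarrow\quad\text{for each $x\in a$ there is a $y\in b$ with $x\leq y$},\\
a\ll b\quad&:\Leftrightarrow\quad\text{there is a $y\in b$ with $x<y$ for all $x\in a$}.
\end{align*}
We omit the subscripts of inequalities and supports when they are clear.

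\begin{definition}\label{def:dilator}
A $\po$-dilator is a functor $W:\po\to\po$ that sends embeddings to embeddings, equipped with a finite set $\supp_X(\sigma)\subseteq X$ for each $\sigma\in W(X)$, such that the following holds:
\begin{enumerate}[label=(\alph*)]
\item For any quasi embedding $f:X\to Y$, the set $\supp_Y(W(f)(\sigma))$ is the image of $\supp_X(\sigma)$ under~$f$.
\item For any embedding $f:X\to Y$, each $\tau\in W(Y)$ with $\supp_Y(\tau)\subseteq\rng(f)$ lies in the range of $W(f)$. This is called the support condition.
\end{enumerate}
A $\wpo$-dilator is a $\po$-dilator that preserves well partial orders.
\end{definition}

There are three degrees of normality.

\begin{definition}\label{def:normal}
A $\po$-dilator $W$ is normal if $\sigma\leq\tau$ implies $\supp(\sigma)\preccurlyeq\supp(\tau)$. It is Aczel-normal if it is equipped with a natural family of quasi embeddings $\mu_X:X\to W(X)$ that satisfy
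\begin{equation}\label{eq:aczel}
\mu_X(x)\leq\sigma\quad\Leftrightarrow\quad\{x\}\preccurlyeq\supp(\sigma).
\end{equation}
It is strongly normal if we also have
\begin{equation}\label{eq:strong}
\supp(\sigma)\ll\{y\}\quad\Rightarrow\quad\sigma<\mu_X(y).
\end{equation}
Here $X$ ranges over all partial orders, with $x,y\in X$ and $\sigma,\tau\in W(X)$.
\end{definition}

Let us record three consequences of~\eqref{eq:aczel}. First, $W$ is normal, since $x\in\supp(\sigma)$ and $\sigma\leq\tau$ give $\mu_X(x)\leq\sigma\leq\tau$. Secondly, $\mu_X$ is an embedding, since $x\leq y$ gives $\{x\}\preccurlyeq\{y\}\preccurlyeq\supp(\mu_X(y))$. Thirdly, it suffices to prove~\eqref{eq:strong} with $\leq$ in place of~$<$, since its premise excludes $\mu_X(y)\leq\sigma$.

The maximal order type $o(X)$ of a well partial order $X$ is the supremum of the order types of its linear extensions. By work of D.~de Jongh and R.~Parikh~\cite{dejongh-parikh} (see also~\cite[Lemma~2.1]{montalban}), we have $o(Y)\leq o(X)$ for any suborder $Y\subseteq X$, and
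\begin{equation}\label{eq:otype}
o(X)=\sup\{o(L(x))+1\,|\,x\in X\}.
\end{equation}
A function on the ordinals is normal if it is strictly increasing and continuous at limits. The next result is~\cite[Theorem~2.11]{fm}. Our proof keeps the outline of the original, and is shortened by the identity~\eqref{eq:segment}.

\begin{theorem}\label{thm:normal-function}
For an Aczel-normal $\wpo$-dilator $W$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Implication~\eqref{eq:strong} holds for all linear orders~$X$.
\item For each limit ordinal $\lambda$ and each $\sigma\in W(\lambda)$, there is an $\alpha<\lambda$ with $\supp(\tau)\subseteq\alpha$ for all $\tau\in L(\sigma)$.
\item The function $F$ with $F(\alpha)=o(W(\alpha))$ is normal.
\end{enumerate}
\end{theorem}
\begin{proof}
For ordinals $\alpha<\beta$, Definition~\ref{def:dilator} and~\eqref{eq:aczel} yield
\begin{equation}\label{eq:segment}
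W(\alpha)\cong\{\tau\in W(\beta)\,|\,\supp(\tau)\subseteq\alpha\}=L(\mu_\beta(\alpha)).
\end{equation}
So $F$ is strictly increasing by~\eqref{eq:otype}, and the condition in~(ii) says $L(\sigma)\subseteq L(\mu_\lambda(\alpha))$. Given~(i), any $\alpha<\lambda$ above $\supp(\sigma)$ satisfies $\sigma\leq\mu_\lambda(\alpha)$ and hence this inclusion. Given~(ii), we get $o(L(\sigma))+1\leq F(\alpha)+1\leq F(\alpha+1)$, so that $F$ is continuous at $\lambda$ by~\eqref{eq:otype}.

Now assume~(iii) and pick a limit $\lambda$ with $F(\lambda)=\lambda$. Suppose that $X$ is linear and that $\supp(\sigma)\ll\{y\}$. Let $g:n+1\to X$ be the increasing enumeration of $\supp(\sigma)\cup\{y\}$. With $\iota:n\hookrightarrow n+1$ we can write $\sigma=W(g\circ\iota)(\sigma_0)$. Let $\sigma^*\in W(\lambda)$ be the image of $\sigma_0$ under the map induced by $n\hookrightarrow\lambda$. As $o(L(\sigma^*))<\lambda$ holds by~\eqref{eq:otype}, the chain $\{\mu_\lambda(\alpha)\,|\,n\leq\alpha<\lambda\}$ is not contained in $L(\sigma^*)$. Thus $\sigma^*\leq\mu_\lambda(\alpha)$ for some $\alpha\geq n$. Extend $n\hookrightarrow\lambda$ to an embedding $f:n+1\to\lambda$ with $f(n)=\alpha$. Since $W(f)$ reflects the order, we get $W(\iota)(\sigma_0)\leq\mu_{n+1}(n)$. An application of $W(g)$ gives $\sigma\leq\mu_X(y)$.
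\end{proof}

A $\po$-dilator $W$ is flat if the support condition extends to all quasi embeddings. It is graph-like if $\sigma\leq\tau$ implies $W(f)(\sigma)\leq W(f)(\tau)$ for each quasi embedding $f$ that preserves the inequalities $x\leq y$ with $x\in\supp(\sigma)$ and $y\in\supp(\tau)$. For completeness we include~\cite[Corollary~2.14]{fm}, with the argument given there.

\begin{corollary}
An Aczel-normal $\wpo$-dilator $W$ that is flat and graph-like is strongly normal precisely if $\alpha\mapsto o(W(\alpha))$ is a normal function.
\end{corollary}
\begin{proof}
We must extend~\eqref{eq:strong} from linear orders to any partial order~$X$. Given $\supp(\sigma)\ll\{y\}$, choose a quasi embedding $g:n+1\to X$ with range $\supp(\sigma)\cup\{y\}$. We necessarily have $g(n)=y$. Flatness gives $\sigma=W(g)(\sigma_0)$ with $\supp(\sigma_0)=n$, and the linear case gives $\sigma_0\leq\mu_{n+1}(n)$. Naturality along $1\ni 0\mapsto n\in n+1$ shows $\supp(\mu_{n+1}(n))\subseteq\{n\}$. As $W$ is graph-like, we obtain $\sigma\leq\mu_X(y)$.
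\end{proof}

\section{Induction and the uniform Kruskal theorem}\label{sect:kruskal}

We now work in second order arithmetic. As in~\cite[Section~2]{frw}, a $\po$-dilator is coded by its restriction to finite orders, from which its other values are computed. For a dilator that is explicitly defined on all countable orders, the computed values are naturally isomorphic to the given ones, in a way that respects supports (see~\cite[Theorem~2.11]{frw}). We identify the two. The following notion is~\cite[Definition~3.7]{frw}.

\begin{definition}
Let $W$ be a normal $\po$-dilator. A partial order $X$ with a bijection $\kappa:W(X)\to X$ is a Kruskal fixed point of $W$ if all $\sigma,\tau\in W(X)$ satisfy
\begin{equation}\label{eq:kruskal}
\kappa(\sigma)\leq\kappa(\tau)\quad\Leftrightarrow\quad\sigma\leq\tau\ \text{ or }\ \{\kappa(\sigma)\}\preccurlyeq\supp(\tau).
\end{equation}
\end{definition}

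The initial Kruskal fixed point $(\tw,\kappa)$ is constructed in $\rca$ as a system of terms (see~\cite[Proposition~3.6 and Theorem~3.8]{frw}). Apart from~\eqref{eq:kruskal}, we only use that the length function $l:\tw\to\mathbb N$ satisfies $l(x)<l(\kappa(\sigma))$ for all $x\in\supp(\sigma)$.

We begin with the easier implication. It is~\cite[Proposition~3.4]{fm}, which we prove here without a preliminary comparison of heights.

\begin{proposition}[$\rca$]\label{prop:upper}
Under $\Pi^1_1$-induction along~$\mathbb N$, the order $\tw$ is a well partial order for each strongly normal $\wpo$-dilator~$W$.
\end{proposition}
\begin{proof}
A bad sequence that starts with $t$ continues in~$L(t)$. So it suffices to show that each $L(t)$ is a well partial order. This is a $\Pi^1_1$-statement, which we prove by induction on~$l(t)$. Write $t=\kappa(\tau)$ and put
\begin{equation*}
Y=\bigcup_{x\in\supp(\tau)}\big(L(x)\cup\{x\}\big).
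\end{equation*}
This is a well partial order, by the induction hypothesis and the infinite pigeonhole principle (a consequence of arithmetical induction). If $\supp(\sigma)$ contains an element $y\notin Y$, we have $\supp(\tau)\ll\{y\}$. Then~\eqref{eq:strong} and~\eqref{eq:aczel} give $\tau<\mu_{\tw}(y)\leq\sigma$, so that $t\leq\kappa(\sigma)$. Hence every element of $L(t)$ has the form $\kappa(\sigma)$ with $\supp(\sigma)\subseteq Y$. By the support condition, $L(t)$ is contained in the range of $\kappa\circ W(\iota)$, where $\iota:Y\hookrightarrow\tw$ is the inclusion. This map preserves the order, and its domain $W(Y)$ is a well partial order. So $L(t)$ is one as well.
\end{proof}

We turn to the converse. Write $s\sqsubset t$ if the sequence $s$ is a proper initial segment of~$t$. A tree is a non-empty set of finite sequences of numbers that is closed under initial segments. It is well founded if it has no infinite branch. We code sequences in such a way that $\langle\rangle$ has code~$0$ and the length of a sequence never exceeds its code.

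Fix a sequence of trees $T_0,T_1,\ldots$ with $T_0=\{\langle\rangle\}$. Let $e_n(i)$ be the element of $T_n$ with code $i$ if there is one, and let $e_n(i)=\langle\rangle$ otherwise. Then $e_n:\mathbb N\to T_n$ is surjective and $e_n(0)=\langle\rangle$.

\begin{definition}[$\aca$]\label{def:W}
For a partial order $X$, the set $W(X)$ consists of the empty sequence $\langle\rangle$, the sequences $\mu_X(x):=\langle 0,x\rangle$ for $x\in X$, and all sequences
\begin{equation*}
\langle n+1,x_0,k_1,x_1,\ldots,k_m,x_m\rangle
\end{equation*}
with $m,n\geq 0$ and $x_0,\ldots,x_m\in X$ such that
\begin{enumerate}[label=(\alph*)]
\item $\langle k_1,\ldots,k_m\rangle\in T_{n+1}$, and
\item $x_i\not\leq x_j$ for all $i,j\leq m$ with $e_n(i)\sqsubset e_n(j)$.
\end{enumerate}
Thus the entries come alternately from $\mathbb N$ and from $X$. The latter form the support, and $W(f)$ acts by applying $f$ to them. We write $\sigma<_{\lex}\tau$ if there is a position at which both sequences have entries and these differ, and if $\sigma$ has the strictly smaller entry (in $\mathbb N$ or $X$) at the first such position. Finally, we put
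\begin{equation*}
\sigma\leq\tau\quad:\Leftrightarrow\quad\supp(\sigma)\ll\supp(\tau)\ \text{ or }\ \big(\supp(\sigma)\preccurlyeq\supp(\tau)\text{ and }\sigma\leq_{\lex}\tau\big).
\end{equation*}
\end{definition}

Note that $\leq_{\lex}$ is a partial order, in which $\sigma$ and $\tau$ are incomparable when $\sigma\sqsubset\tau$. The first of our three steps is a routine verification.

\begin{lemma}[$\aca$]\label{lem:dilator}
Definition~\ref{def:W} yields a strongly normal $\po$-dilator~$W$.
\end{lemma}
\begin{proof}
The relation $\preccurlyeq$ is reflexive and transitive, and it contains the irreflexive relation~$\ll$. Each of $a\ll b\preccurlyeq c$ and $a\preccurlyeq b\ll c$ implies $a\ll c$. Hence $\sigma\leq\tau\leq\rho$ implies $\supp(\sigma)\ll\supp(\rho)$, unless both inequalities hold by the second clause. Transitivity and antisymmetry follow, and reflexivity is clear.

A quasi embedding $f$ preserves~(b), so that $W(f)$ is well defined. It is injective and reflects the order, so it reflects $\ll$, $\preccurlyeq$ and $\leq_{\lex}$. Thus $W(f)$ is a quasi embedding. An embedding also preserves these three relations and reflects~(b). So $W$ preserves embeddings and satisfies the support condition. Functoriality and the naturality of $\supp$ and $\mu$ are immediate.

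In~\eqref{eq:aczel}, the implication from left to right holds by the definition of the order. It shows that $\mu_X$ is a quasi embedding. Conversely, assume $x\leq y\in\supp(\sigma)$. Then $\sigma$ is equal to $\langle 0,y\rangle$ or begins with a positive number. In both cases we have $\mu_X(x)\leq_{\lex}\sigma$ and hence $\mu_X(x)\leq\sigma$. Finally, \eqref{eq:strong} holds by the first clause of the order.
\end{proof}

The second step uses the premise of the induction. Recall that $\aca$ proves K\H{o}nig's lemma for finitely branching trees, Ramsey's theorem for pairs and Higman's lemma (see~\cite[Section~III.7 and Theorem~X.3.22]{simpson}). The last of these says that the finite sequences in a well partial order form a well partial order under termwise domination by a subsequence. In particular, any finite subsets $a_0,a_1,\ldots$ of a well partial order admit $i<j$ with $a_i\preccurlyeq a_j$.

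\begin{proposition}[$\aca$]\label{prop:wpo}
Assume that $T_{n+1}$ is well founded whenever $T_n$ is. Then $W$ is a $\wpo$-dilator.
\end{proposition}
\begin{proof}
Suppose that $X$ is a well partial order while $\sigma_0,\sigma_1,\ldots$ is bad in~$W(X)$. By Higman's lemma and Ramsey's theorem, we may pass to a subsequence with $\supp(\sigma_i)\preccurlyeq\supp(\sigma_j)$ for all $i<j$. We then have $\sigma_i\not\leq_{\lex}\sigma_j$ for all $i<j$.

Let $S$ be the tree of all initial segments of the~$\sigma_i$. It is infinite, as the $\sigma_i$ are distinct. To see that it is finitely branching, suppose that $\rho$ has infinitely many immediate successors in~$S$. Each $\sigma_i$ extends at most one of them. So there are indices $i(0)<i(1)<\ldots$ and distinct $p_0,p_1,\ldots$ such that $\sigma_{i(r)}$ extends $\rho^\frown\langle p_r\rangle$. The $p_r$ all come from $\mathbb N$ or all come from~$X$. Hence we find $r<r'$ with $p_r<p_{r'}$. This gives $\sigma_{i(r)}<_{\lex}\sigma_{i(r')}$, which is impossible.

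By K\H{o}nig's lemma, $S$ has a branch. It must have the form $n+1,x_0,k_1,x_1,\ldots$ for some~$n$. By~(a), the sequence $k_1,k_2,\ldots$ is a branch of~$T_{n+1}$. Due to the assumption, $T_n$ has a branch too, say $e_n(j(0))\sqsubset e_n(j(1))\sqsubset\ldots$. But then~(b) makes $x_{j(0)},x_{j(1)},\ldots$ a bad sequence in~$X$.
\end{proof}

The third step will give the conclusion of the induction.

\begin{proposition}[$\aca$]\label{prop:maps}
For any Kruskal fixed point $(X,\kappa)$ of $W$, there are functions $f_n:T_n\to X$ such that all $n\in\mathbb N$ and $s,t\in T_n$ satisfy
\begin{equation}\label{eq:rank}
s\sqsubset t\quad\Rightarrow\quad f_n(s)\not\leq f_n(t).
\end{equation}
\end{proposition}
\begin{proof}
Put $f_0(\langle\rangle)=\kappa(\langle\rangle)$. For $t=\langle k_1,\ldots,k_m\rangle\in T_{n+1}$ we put
\begin{equation*}
f_{n+1}(t)=\kappa(\sigma_t)\quad\text{with}\quad\sigma_t=\langle n+1,x_0,k_1,x_1,\ldots,k_m,x_m\rangle\quad\text{and}\quad x_i=f_n(e_n(i)),
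\end{equation*}
with default value $\kappa(\langle\rangle)$ in case $\sigma_t\notin W(X)$. For $i\leq m$, the code of $e_n(i)$ is at most~$m$ and hence at most the code of~$t$. So this is an ordinary recursion on the sum of $n$ and the code of~$t$.

We prove~\eqref{eq:rank} by arithmetical induction on~$n$. For $n=0$ it is void. Assume it for~$n$. Then each $\sigma_t$ with $t\in T_{n+1}$ satisfies~(b), so the default value is not used for~$f_{n+1}$. Furthermore, we have
\begin{equation}\label{eq:root}
x_0\not<x_i\quad\text{for all }i\in\mathbb N.
\end{equation}
Indeed, $e_n(i)=\langle\rangle$ gives $x_i=x_0$, while $\langle\rangle\sqsubset e_n(i)$ gives $x_0\not\leq x_i$.

Now suppose that $s\sqsubset t$ in $T_{n+1}$ and $\kappa(\sigma_s)\leq\kappa(\sigma_t)$. By~\eqref{eq:kruskal} and the definition of the order on $W(X)$, one of three cases applies.
\begin{itemize}
\item We have $\sigma_s\leq_{\lex}\sigma_t$. This is excluded by $\sigma_s\sqsubset\sigma_t$.
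\item We have $\supp(\sigma_s)\ll\supp(\sigma_t)$. As $x_0\in\supp(\sigma_s)$, this contradicts~\eqref{eq:root}.
\item We have $\kappa(\sigma_s)\leq x_i$ for some~$i$. Note that $x_0=\kappa(\rho)$ for a sequence $\rho$ that is empty or begins with~$n$, so that $\rho\neq\sigma_s$. Since $x_0\in\supp(\sigma_s)$, the injectivity of $\kappa$ and~\eqref{eq:kruskal} give $x_0<\kappa(\sigma_s)\leq x_i$. Again this contradicts~\eqref{eq:root}.
\end{itemize}
Hence~\eqref{eq:rank} holds for $n+1$.
\end{proof}

The theorem of Freund and Manca is now immediate.

\begin{theorem}\label{thm:main}
Over $\aca$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the scheme of induction along $\mathbb N$ for $\Pi^1_1$-formulas,
\item for each strongly normal $\wpo$-dilator $W$, the initial Kruskal fixed point $\tw$ is a well partial order.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:upper} gives~(ii) from~(i). For the converse, let $\varphi$ be a $\Pi^1_1$-formula, possibly with parameters, such that $\varphi(0)$ and $\forall n\,(\varphi(n)\to\varphi(n+1))$ hold. The Kleene normal form theorem~\cite[Lemma~V.1.4]{simpson} provides a sequence of trees such that $\varphi(n)$ holds precisely if $T_{n+1}$ is well founded. With $T_0=\{\langle\rangle\}$, the assumption of Proposition~\ref{prop:wpo} is satisfied. Together with Lemma~\ref{lem:dilator}, this shows that the associated $W$ is a strongly normal $\wpo$-dilator. So $\tw$ is a well partial order by~(ii). The function $f_{n+1}:T_{n+1}\to\tw$ from Proposition~\ref{prop:maps} would send a branch to an infinite bad sequence. Therefore $T_{n+1}$ is well founded and $\varphi(n)$ holds, for every~$n$.
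\end{proof}

\end{document}
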